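\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\cE}{\mathcal E}

\title[Sharp non-uniqueness for the Obukhov model]{Sharp non-uniqueness in the Leray--Hopf class for the Obukhov model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Sobolev spaces in which Leray--Hopf solutions of the unforced Obukhov shell model are unique. For every shell ratio $\lambda>1$ and every energy-supercritical exponent $\alpha>2$, we construct data of critical regularity that admit a continuum of Leray--Hopf solutions. Such data are dense in every supercritical Sobolev space. Non-uniqueness was previously known, with two solutions, for $2<\alpha<4$ and large $\lambda$. In the opposite direction, for every $\alpha\geq1$, finite energy data in the critical Sobolev space have a unique Leray--Hopf solution, and it is smooth at all positive times. Both results rest on one scale-invariant estimate for solutions whose modes do not change sign.
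\end{abstract}

\maketitle

\section{Introduction}

The incompressible Navier--Stokes equations
\[
\partial_tu-\Delta u+\mathbb P\operatorname{div}(u\otimes u)=0
\]
have, for each divergence-free $L^2$ datum, a global weak solution obeying the energy inequality \cite{leray}. Scaling suggests that these solutions are determined by their data above a critical regularity and not below it. The purpose of this paper is to prove such a dichotomy, for all values of the parameters, in the shell model of Obukhov \cite{obukhov}:
\begin{equation}\label{system}
\partial_tu_k+N_k^2u_k-N_{k-1}^\alpha u_{k-1}u_k+N_k^\alpha u_{k+1}^2=0,\qquad u_k(0)=u_k^0,\qquad k\in\mathbb N.
\end{equation}
Here $N_k=\lambda^k$ with $\lambda>1$, and $u_{-1}=0$. The viscosity and the lowest frequency have been scaled to $1$. The unknown $u_k$ models the $L^2$ size of the velocity at frequency $N_k$. The exponent $\alpha\geq1$ measures intermittency, and the range relevant in dimension $d$ is $1\leq\alpha\leq\frac d2+1$; see \cite{survey,palasek}.

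We use the norms
\[
\|u\|_{H^s}^2=\sum_kN_k^{2s}u_k^2,\qquad\|u\|_{X^s}=\sup_kN_k^s|u_k|,
\]
and write $L^2=H^0$. The spaces $H^{\alpha-2}\subset X^{\alpha-2}$ are critical for the scaling of \eqref{system}, so the energy is supercritical exactly when $\alpha>2$.

\begin{define}
Let $u^0\in L^2$. A \emph{Leray--Hopf solution} is a sequence of functions $u_k\in C^1([0,\infty))$ that solves \eqref{system} and obeys
\begin{equation}\label{energyinequality}
\|u(t)\|_{L^2}^2+2\int_{t'}^t\|u\|_{H^1}^2\leq\|u(t')\|_{L^2}^2\qquad\text{for all }t\geq t'
\end{equation}
with $t'=0$. It obeys the \emph{strong energy inequality} if \eqref{energyinequality} also holds for almost every $t'>0$. It is \emph{smooth for positive times} if $u\in L^\infty_{loc}((0,\infty);H^s)$ for every $s$.
\end{define}

Palasek \cite{palasek} proved that for $\alpha\in(2,4)$ and all sufficiently large $\lambda$ there is a datum in $X^{\alpha-2}$ with two Leray--Hopf solutions. Our main theorem removes both restrictions and strengthens the conclusion.

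\begin{thm}\label{main}
Let $\lambda>1$ and $\alpha>2$. There is a set $\mathcal D\subset X^{\alpha-2}$, which is dense in $H^s$ for every $0\leq s<\alpha-2$ and contains strictly positive sequences, with the following properties.
\begin{enumerate}[(i)]
\item Every $u^0\in\mathcal D$ has a continuum of distinct Leray--Hopf solutions, all obeying the strong energy inequality.
\item One of them obeys $|u_k(t)|\leq CN_k^{2-\alpha}e^{-cN_k^2t}$ for all $t\geq0$ and all large $k$, with constants $C,c>0$.
\item If $\alpha\leq3$, all of these solutions are smooth for positive times and satisfy the energy equality.
\end{enumerate}
\end{thm}

The next theorem shows that neither the range of $\alpha$ nor the regularity of the data can be improved.

\begin{thm}\label{uniqueness}
Let $\lambda>1$ and $\alpha\geq1$, and suppose that $u^0\in L^2$ satisfies
\begin{equation}\label{smalltail}
\limsup_{k\to\infty}N_k^{\alpha-2}\Big(\sum_{j\geq k}(u_j^0)^2\Big)^{\frac12}<\frac12.
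\end{equation}
Then \eqref{system} has exactly one Leray--Hopf solution. It is smooth for positive times and satisfies the energy equality.
\end{thm}

\begin{cor}\label{dichotomy}
Let $\lambda>1$, $\alpha\geq1$ and $s\geq0$. If $s\geq\alpha-2$, every datum in $H^s$ has a unique Leray--Hopf solution. If $s<\alpha-2$, the data with more than one form a dense and meager subset of $H^s$. In particular, Leray--Hopf solutions are unique for all finite energy data if and only if $\alpha\leq2$.
\end{cor}

\begin{remark}
Theorem~\ref{main} includes the dyadic case $\lambda=2$ and values of $\lambda$ arbitrarily close to $1$. Part (iii) covers the whole supercritical range in dimensions three and four. Theorem~\ref{uniqueness} includes the critical case $\alpha=2$, which was left aside in \cite{palasek}. It also gives the global regularity anticipated there, for every $\alpha$.
\end{remark}

\begin{remark}\label{limitations}
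When $\alpha>3$, one of the solutions we construct loses energy to infinite frequency and is not smooth for positive times; see Remark~\ref{anomalous}. Thus the restriction in (iii) is necessary for our family. We do not decide whether, for $\alpha>3$ and every $\lambda>1$, uniqueness fails among solutions that are smooth for positive times. The two solutions of \cite{palasek} are smooth and non-negative. These features, in the range where they were obtained, do not all follow from Theorem~\ref{main}, since our solution in (ii) does not stay positive.
\end{remark}

\subsection{Previous results}

For the Navier--Stokes equations, Jia and \v Sver\'ak \cite{js} proposed a route to non-uniqueness through unstable self-similar solutions, which Albritton, Bru\'e and Colombo \cite{abc} carried out with a force. Unforced examples have recently been given in \cite{hwy}, with computer assistance, and in \cite{hqsz}, where a continuum of solutions is obtained. The mechanism of \cite{palasek} led to the non-uniqueness theorem of Coiculescu and Palasek \cite{cp} for critical data of infinite energy. None of these results applies to \eqref{system}.

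For the Katz--Pavlovi\'c shell model, Filonov \cite{filonov} proved uniqueness for sufficiently regular data. Filonov and Khodunov \cite{fk} found the threshold $\alpha=2$ for uniqueness in the forced problem.

For the Obukhov model, the only earlier unforced non-uniqueness theorem in the Leray--Hopf class that we know of is the one in \cite{palasek}. It uses the size of $\lambda$ to split the system into nearly independent pairs of modes. Cheskidov, Dai and Palasek \cite{cdp} constructed non-trivial finite energy solutions with zero data for all $\lambda>1$ and $\alpha>2$, but these violate \eqref{energyinequality}.

On the positive side, the model is globally well-posed in $L^2$ for $\alpha<2$ (see \cite{cdp}). Kiselev and Zlato\v s \cite{kz} proved global regularity for the inviscid model. Global regularity with viscosity has been proved by Looi for the parameters corresponding to dimension three. We know this work through the account in \cite{palasekblowup}, where the argument is described for $\alpha<3$. To our knowledge the case $\alpha\geq3$ of Theorem~\ref{uniqueness} is new. With super-exponential frequencies and a smooth force, blow-up does occur \cite{palasekblowup}.

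\subsection{Heuristics}\label{heuristics}

Energy flows from mode $k$ to mode $k+1$ when $u_k>0$, and in the other direction when $u_k<0$. A mode that has become non-positive stays so, and from then on it is a barrier to the forward cascade.

Consider positive data of size $u_k^0\approx AN_k^{2-\alpha}$, where $A\gg1$ plays the role of a Reynolds number. Mode $k$ starts to move at time $t_k\approx(AN_k^2)^{-1}$, long before viscosity acts on it. Our basic estimate (Proposition~\ref{sign}) says that the modes near $k$ can stay positive well past $t_k$ only if their energy is lost at higher frequencies. This leaves two consistent scenarios.

In the first, all modes stay positive and the energy is carried upward along a Kolmogorov spectrum. By time $t_k$, viscosity at mode $k+i$ removes a fraction of about $q^i/A$ of the energy of mode $k$, where $q=\lambda^{2-2\alpha/3}$. If $\alpha\leq3$ the series $\sum q^i$ diverges, and a finite range of modes absorbs the flux. If $\alpha>3$ the flux escapes to infinity.

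In the second, a barrier slightly above $k$ is in place before time $t_k$. The energy cannot reach the dissipative range, so a mode near $k$ must change sign. This is a new barrier, and the process repeats at the next scale down.

A sharp Galerkin truncation is itself a barrier, so it selects the second scenario. The first is very unstable, and we construct it by solving backward in time. The large parameter is $A$, and no separation of scales is needed.

Several ingredients come from earlier work. Solving backward from terminal values prescribed on every second mode is taken from \cite{palasek}; see also \cite{palasekblowup}. That negative modes arrest the cascade was observed in \cite{kz}. Proposition~\ref{sign}(i) is a localized and time-reversed relative of the $t^{-2}$ decay estimates in \cite{bfm,cdp}, and its proof uses a standard selection of a maximizing point, as in \cite{pqs}. The proof of Theorem~\ref{uniqueness} combines it with the mechanism attributed to Looi in \cite{palasekblowup}, namely that high modes dissipate before a cascade can reach them. The passage from two solutions to a continuum is the classical argument behind Kneser's theorem.

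\subsection{Notation and definitions}

We set
\[
\mu=\lambda^2,\qquad\nu_k=\mu^k,\qquad\ep=\mu^{-\alpha},\qquad\rho=\ep\mu^2,\qquad q=\ep^{\frac13}\mu.
\]
Thus $\rho<1$ if and only if $\alpha>2$, and $q\geq1$ if and only if $\alpha\leq3$. From now on we work with $x_k=N_k^\alpha u_k$, for which \eqref{system} reads
\begin{equation}\label{xsystem}
\dot x_k=(x_{k-1}-\nu_k)x_k-\ep x_{k+1}^2.
\end{equation}
Terms such as Leray--Hopf, and convergence in $H^s$, always refer to the corresponding $u$. The tail energies and their amplitudes are
\[
E_k=\sum_{j\geq k}\ep^jx_j^2=\sum_{j\geq k}u_j^2,\qquad h_k=(\ep^{-k}E_k)^{\frac12}.
\]
Note that $|x_j|\leq\ep^{-(j-k)/2}h_k$ for $j\geq k$, and that $h_k\leq A\nu_k$ means $E_k\leq A^2\rho^k$. Constants $C$, $c$ and those implicit in $\lesssim$ depend only on $\lambda$ and $\alpha$ unless we say otherwise.

The \emph{Galerkin solution of order $L$} with data $a$ is the solution of \eqref{xsystem} with $x_k(0)=a_k$ for $k\leq L$ and $x_k\equiv0$ for $k>L$. It is global and satisfies the energy equality.

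More generally, let $\Pi\geq0$ be a continuous function of time. A \emph{truncated solution of order $L$ with sink $\Pi$} has continuous modes, vanishes for $k>L$, solves \eqref{xsystem} for $k<L$, and has $z=\ep^Lx_L^2$ obeying
\[
\dot z=2(x_{L-1}-\nu_L)z-\Pi.
\]
Galerkin solutions are truncated solutions with $\Pi=0$.

\subsection{Plan of the paper}

Section~\ref{estimates} contains the a priori estimates. In Section~\ref{positive} we construct the data together with a solution whose high modes stay positive. In Section~\ref{barrier} we show that Galerkin solutions from the same data change sign. Theorem~\ref{uniqueness} is proved in Section~\ref{regularity}. Theorem~\ref{main} and Corollary~\ref{dichotomy} are proved in Section~\ref{conclusion}.

\section{Estimating solutions of constant sign}\label{estimates}

Whenever mode $k$ solves \eqref{xsystem}, we have for $s\leq t$
\begin{equation}\label{duhamel}
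x_k(s)=x_k(t)e^{\int_s^t(\nu_k-x_{k-1})}+\ep\int_s^te^{\int_s^{t'}(\nu_k-x_{k-1})}x_{k+1}^2(t')\,dt'.
\end{equation}
Hence $x_k\geq0$ and $x_k>0$ are preserved backward in time, and $x_k\leq0$ is preserved forward in time. In particular each mode changes sign at most once.

For a truncated solution and $k\leq L$, the nonlinear terms telescope to give
\begin{equation}\label{tail}
\dot E_k=2\ep^kx_{k-1}x_k^2-d_k,\qquad d_k:=2\sum_{j\geq k}\nu_j\ep^jx_j^2+\Pi.
\end{equation}
Therefore $E_0$ is non-increasing, and for all $k$ and $s\leq t$,
\begin{equation}\label{gronwall}
h_k(t)\leq h_k(s)\exp\int_s^t(x_{k-1}^+-\nu_k).
\end{equation}

\begin{lem}[Short times]\label{short}
Let $\alpha>2$, $A\geq1$ and $t_k:=(3A\nu_k)^{-1}$. Let $x$ be a truncated solution with $h_k(0)\leq A\nu_k$ for all $k$. The following hold on its interval of definition.
\begin{enumerate}[(i)]
\item For $t\leq t_k$ we have $h_k(t)\leq2A\nu_k$ and $\int_0^t|x_{k-1}|\leq\log2$.
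\item For $t\leq t_k$ and $k\leq L$ we have $\int_0^td_k\leq4E_k(0)$.
\item If mode $k$ solves \eqref{xsystem}, then $|\dot x_k|\leq10A^2\nu_k^2$ for $t\leq t_{k+1}$. If moreover $x_k(0)\geq cA\nu_k$ with $0<c\leq1$, then $x_k\geq\frac c2A\nu_k$ for $t\leq ct_{k+1}/10$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{gronwall} by induction on $k$, since $2A\nu_{k-1}t_k\leq\frac23<\log2$. By \eqref{tail} and (i), the derivative of $E_k\exp(-2\int_0^t|x_{k-1}|)$ is at most $-d_k/4$, which gives (ii). For (iii), insert (i) into \eqref{xsystem} and use $\rho<1$.
\end{proof}

The next lemma says that in time average the spectrum lies below a Kolmogorov spectrum.

\begin{lem}[Kolmogorov bound]\label{kolmogorov}
Let $x_{j-1},\dots,x_K$ be continuous on a compact interval $I$, and put $J_k=\int_Ix_k^2$. Suppose that for each $j\leq k<K$ the equation \eqref{xsystem} holds, and either $x_k\geq0$ on $I$ or $\nu_k|I|\leq1$. Then
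\begin{equation}\label{integrated}
\ep J_{k+1}\leq3\sup_I|x_k|+\int_I|x_{k-1}x_k|\qquad(j\leq k<K).
\end{equation}
If also $|x_k|\leq Q\ep^{-(k-j)/2}$ on $I$ for $j\leq k\leq K$, then
\[
J_{j+i}\lesssim\ep^{-2i/3}(J_{j-1}+J_j+Q)\qquad(0\leq i\leq K-j).
\]
\end{lem}

\begin{proof}
Integrate \eqref{xsystem} over $I$. Under either alternative $-\nu_k\int_Ix_k\leq\sup_I|x_k|$, which gives \eqref{integrated}. With $g_i=\ep^{2i/3}J_{j+i}$, the Cauchy--Schwarz inequality turns \eqref{integrated} into
\[
g_{i+1}\leq3Q\ep^{\frac i6-\frac13}+\sqrt{g_{i-1}g_i}.
\]
The first term is summable in $i$, so $g_i\leq\max(g_{-1},g_0)+CQ$.
\end{proof}

We come to the main estimate. It will be used once in each of the next three sections.

\begin{prop}[Modes of constant sign]\label{sign}
There is $C_*=C_*(\lambda,\alpha)$ with the following property. Let $I=[s_0,s_1]$ and $\tau=|I|$. Let $x_0,\dots,x_K$ be continuous on $I$, with $x_K^2\in C^1$. Suppose that for each $k<K$ the equation \eqref{xsystem} holds, and either $x_k\geq0$ on $I$ or $\nu_k\tau\leq1$. Put
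\[
G_j=\sum_{k=j}^K\ep^kx_k^2,\qquad\phi_j=\dot G_j-2\ep^jx_{j-1}x_j^2.
\]
Assume $G_0\leq\cE$ on $I$. Let $\ell\geq0$ be a function with $\int_I\ell\leq\Lambda$, and let $0\leq m\leq m'\leq K$. Then
\begin{equation}\label{signbound}
G_j(t)\leq C_*\big(\ep^j\tau^{-2}+\ep^{j-m}\cE+\Lambda\big)\qquad(m\leq j\leq m')
\end{equation}
in each of the following cases:
\begin{enumerate}[(i)]
\item $t=s_0$, and for every $m\leq j\leq m'$ we have $x_j\geq0$ and $\phi_j\geq-\frac2\tau G_j-\ell$ on $I$;
\item $t=\frac12(s_0+s_1)$, and for every $m\leq j\leq m'$ the mode $x_j$ does not take both signs on $I$ and $|\phi_j|\leq\frac2\tau G_j+\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\delta(t)=s_1-t$ in case (i) and $\delta(t)=\min(t-s_0,s_1-t)$ in case (ii). Define
\[
W_j(t)=\ep^j\delta(t)^{-2}+\ep^{j-m}\cE+\Lambda,\qquad M=\max_{m\leq j\leq m'}\max_{t\in I}\frac{G_j(t)}{W_j(t)},
\]
where the ratio is $0$ if $\delta(t)=0$. It suffices to show $M\lesssim1$, so we assume $M>\max(\ep^{-2},20)$. Let the maximum be attained at $(j,t_*)$. Since $G_j\leq\cE$, we must have $j\geq m+3$.

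Write $G_j(t_*)=\ep^jh^2$ with $h>0$. Then $\Lambda\leq\ep^jh^2/M$ and
\[
\tau':=\frac{\sqrt M}{2h}\leq\frac{\delta(t_*)}2\leq\frac\tau2.
\]
Let $I'=[t_*,t_*+\tau']$ if $x_{j-1}\geq0$ on $I$, and $I'=[t_*-\tau',t_*]$ otherwise. The second possibility arises only in case (ii). We have $I'\subset I$ and $\delta\geq\delta(t_*)/2$ on $I'$. By maximality, for $j-3\leq i\leq j$ and $t\in I'$,
\[
G_i(t)\leq MW_i(t)\leq4M\ep^{i-j}W_j(t_*)=4\ep^ih^2.
\]
So on $I'$ we have $|x_i|\leq2h$ for these $i$, and $|x_k|\leq2h\ep^{-(k-j)/2}$ for $k\geq j$.

We first bound $\int_{I'}G_j$ from above. Let $i\in\{j-2,j-1\}$. The flux $2\ep^ix_{i-1}x_i^2=\dot G_i-\phi_i$ has constant sign, so in both cases
\[
2\ep^i\int_{I'}|x_{i-1}|x_i^2\leq\Big(1+\frac{2\tau'}\tau\Big)\sup_{I'}G_i+\Lambda\leq9\ep^ih^2.
\]
By Cauchy--Schwarz,
\[
\int_{I'}|x_{i-1}x_i|\leq(2h\tau')^{\frac12}(5h^2)^{\frac12}\leq3M^{\frac14}h.
\]
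Now \eqref{integrated} on $I'$, with $k=j-2$ and $k=j-1$, gives $J_{j-1}+J_j\lesssim M^{1/4}h$. Lemma~\ref{kolmogorov} with $Q=2h$ then yields
\[
\int_{I'}G_j\lesssim\ep^jM^{\frac14}h\sum_{i\geq0}\ep^{\frac i3}\lesssim\ep^jM^{\frac14}h.
\]

On the other hand, $I'$ was chosen so that the derivative of $G_j$ in the direction away from $t_*$ is at least $-\frac2\tau G_j-\ell$. Hence $G_j\geq e^{-1}\ep^jh^2-\Lambda\geq\frac14\ep^jh^2$ on $I'$, and
\[
\int_{I'}G_j\geq\frac18\ep^jM^{\frac12}h.
\]
Comparing the two bounds gives $M\lesssim1$.
\end{proof}

Finally we record the usual compactness statement.

\begin{lem}\label{compactness}
Let $x^L$ be a sequence of functions on $[0,\infty)$ whose modes $k<L$ solve \eqref{xsystem}. Suppose they obey \eqref{energyinequality} with $t'=0$, and that their data converge in $L^2$ as $L\to\infty$. Then a subsequence converges, locally uniformly in each mode, to a Leray--Hopf solution with the limiting data. If every $x^L$ obeys the strong energy inequality, so does the limit.
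\end{lem}

\begin{proof}
Each mode and its derivative are bounded uniformly for large $L$. The Arzel\`a--Ascoli theorem gives a limit that solves \eqref{xsystem}, and Fatou's lemma gives \eqref{energyinequality} with $t'=0$. Since $\int_0^\infty E_k\leq\nu_k^{-1}E_0(0)$ for each $x^L$, the energies $E_0$ converge in $L^1_{loc}$, hence almost everywhere along a further subsequence. Fatou's lemma then gives the last claim.
\end{proof}

\section{Constructing the positive solution}\label{positive}

In this section and the next, $\alpha>2$ and $t_k=(3A\nu_k)^{-1}$. The essential point in the following proposition is that $c_1$ does not depend on $A$.

\begin{prop}\label{positiveprop}
There is $c_1=c_1(\lambda,\alpha)\in(0,1)$ with the following property. Let $b$ be a sequence with $b_k=0$ for $k\geq m$. There are arbitrarily large $A$ such that, for every sufficiently large $n$, there is a Leray--Hopf solution $x$ obeying the strong energy inequality whose data $a=x(0)$ satisfy
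\begin{enumerate}[(i)]
\item $h_k(0)\leq A\nu_k$ for all $k$, and $a_k\geq c_1A\nu_k$ for all $k>n$;
\item $|a_k-b_k|\leq10A^2\nu_k^2t_n$ for all $k<n$.
\end{enumerate}
Moreover, $x_k(t)>0$ for all $k\geq m$ and $0\leq t<t_n$.
\end{prop}

\subsection{The approximations}

The parameters are chosen in the following order. First comes $\kappa\in(0,1)$, small in terms of $\lambda$ and $\alpha$. Next comes $A\geq1/\kappa$, which is large, and then $n>m$, which is large in terms of $m$. Put $T=t_n$. We prescribe $x_k(T)=b_k$ for $k<m$. The remaining terminal values and the sink depend on $\alpha$.

\emph{If $\alpha>3$}, we take $x_k(T)=1$ for $k\geq n$ and $x_k(T)=0$ for $m\leq k<n$, and
\[
\Pi(t)=\frac d{dt}\big(\kappa A^2(3At)^{\alpha-2}\big),\qquad\text{so that}\qquad\int_0^{t_k}\Pi=\kappa A^2\rho^k.
\]

\emph{If $2<\alpha\leq3$}, we take $\Pi=0$. For a large integer $r$, we set
\[
A=\frac1\kappa\sum_{i=0}^rq^i,\qquad R=\frac{\mu^r}{3A},\qquad f_k(t)=e^{R-\nu_kt}.
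\]
Note that $f_k(t_{k-r})=1$. Since $1\leq q<\mu^{1/3}$, we have $A\to\infty$ as $r\to\infty$, and $R\geq\mu^{r/2}$ for large $r$. We take $x_k(T)=\frac14\nu_kf_k(T)$ for even $k\geq n+r$, and $x_k(T)=0$ for all other $k\geq m$.

In both cases
\begin{equation}\label{terminal}
E_m(T)\lesssim\rho^n.
\end{equation}

For large $L$ and $\sigma\in[0,1]$, let $x^{L,\sigma}$ be the truncated solution of order $L$, with $x_L\geq0$, whose terminal values and sink are $\sigma$ times those above. It exists on $[0,T]$. Indeed, the equations are polynomial in $(x_0,\dots,x_{L-1},z)$, the condition $z\geq0$ is preserved backward in time, and $-\dot E_0\leq2\nu_LE_0+\Pi$. The solution depends continuously on $\sigma$ and vanishes when $\sigma=0$. By \eqref{duhamel}, $x_k\geq0$ on $[0,T]$ for all $k\geq m$. When $\Pi=0$, the mode $L$ also solves \eqref{xsystem}. We drop the superscripts and write
\[
\Lambda_k=\int_0^{t_k}d_k\qquad(n\leq k\leq L).
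\]

\begin{lem}\label{dormant}
Let $\alpha\leq3$ and $n+r\leq k\leq L$. Then $x_k\leq\frac12\nu_kf_k$ on $[t_{k-r},T]$. If $k$ is odd, then $x_k\leq\frac14\nu_kf_{k+1}^2$ on $[t_{k+1-r},T]$.
\end{lem}

\begin{proof}
We induct downward on $k$, starting from $x_{L+1}=0$. Let $t\in[t_{k+1-r},T]$. Since $x_{k-1}\geq0$, \eqref{duhamel} and the bound for $x_{k+1}$ give
\[
x_k(t)\leq x_k(T)e^{\nu_k(T-t)}+\frac{\ep\nu_{k+1}^2f_{k+1}(t)^2}{4(2\nu_{k+1}-\nu_k)}\leq x_k(T)e^{\nu_k(T-t)}+\frac14\nu_kf_{k+1}(t)^2.
\]
The first term is at most $\frac14\nu_kf_k(t)$, and it vanishes for odd $k$. For $t\geq t_{k-r}$ we have $f_{k+1}\leq f_k\leq1$, which completes the induction.
\end{proof}

\subsection{Bootstrapping the upper bound}

In this subsection constants do not depend on $\kappa$.

\begin{lem}\label{lossupper}
If $h_k(0)\leq A\nu_k$ for all $k$, then $\Lambda_k\lesssim\kappa A^2\rho^k$ for $n\leq k\leq L$.
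\end{lem}

\begin{proof}
Apply Lemma~\ref{kolmogorov} on $[0,t_k]$ with $j=k$ and $K=L$. By Lemma~\ref{short}(i) we may take $Q=2A\nu_k$, and $J_{k-1}+J_k\lesssim A\nu_k$. Thus
\begin{equation}\label{permode}
\nu_{k+i}\ep^{k+i}\int_0^{t_k}x_{k+i}^2\lesssim A\rho^kq^i\qquad(i\geq0).
\end{equation}
If $\alpha>3$, summing over $i$ gives $\Lambda_k\leq CA\rho^k+\kappa A^2\rho^k$, and we use $A\geq1/\kappa$.

If $\alpha\leq3$, the terms with $i\leq r$ sum to at most $C\kappa A^2\rho^k$, by the choice of $A$. For a mode $l>k+r$ we split the time integral at $t_{l-r}$. We use \eqref{permode} with $(k,i)$ replaced by $(l-r,r)$ before that time, and Lemma~\ref{dormant} after it. This gives
\[
\nu_l\ep^l\int_0^Tx_l^2\lesssim A\rho^{l-r}q^r+\rho^l\lesssim\kappa A^2\rho^{l-r}.
\]
Summing over $l>k+r$ finishes the proof.
\end{proof}

\begin{lem}\label{dataupper}
With the parameters chosen as described, $h_k(0)\leq A\nu_k$ for all $k$, all large $L$ and all $\sigma\in[0,1]$.
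\end{lem}

\begin{proof}
By continuity in $\sigma$, it suffices to rule out $\max_kh_k(0)/\nu_k=A$. Suppose this holds, with the maximum at $j$, so that $E_j(0)=A^2\rho^j$. Then Lemmas~\ref{short} and~\ref{lossupper} apply, and $E_0\leq A^2$. Fix an integer $p\geq1$ with $9C_*\mu^{-2p}\leq\frac14$.

Suppose first that $j\geq n+p$. We apply Proposition~\ref{sign}(i) on $[0,\tau]$, where $\tau=t_{j-p}$, with $K=m'=L$ and $\cE=A^2$. All modes $k<j-p$ have $\nu_k\tau\leq1$, and all the others are non-negative. Also
\[
\phi_i=-d_i\geq-\frac2\tau G_i-d_{j-p},
\]
so we may take $\Lambda=\Lambda_{j-p}$. Dividing \eqref{signbound} by $A^2\rho^j$ gives
\[
1\leq C_*\big(9\mu^{-2p}+\ep^{-m}\mu^{-2j}+C\kappa\rho^{-p}\big).
\]
This is false if $\kappa$ is small and $n$ is large.

Now suppose that $j<n+p$. Let $i=0$ if $j\leq m$, and $i=\min(j,n)$ otherwise. Then $i\leq j$ and $x_{i-1}\geq0$. On $[0,T]$ we have $d_i\leq2\nu_nE_i+d_n$ and $E_i\leq4A^2\rho^i$. So \eqref{tail} gives
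\[
A^2\rho^j\leq E_i(0)\leq E_i(T)+3A\rho^i+\Lambda_n.
\]
If $j\leq m$, then by \eqref{terminal} this implies
\[
A^2\rho^m\leq\sum_k\ep^kb_k^2+3A+C\kappa A^2\rho^n,
\]
which is false for large $A$ and $n$. If $j>m$, then $\rho^i$ and $\rho^n$ are at most $\rho^{j-p}$. By \eqref{terminal} and $A\geq1/\kappa$ we obtain $1\leq C\kappa\rho^{-p}$, which is false for small $\kappa$.
\end{proof}

\subsection{The lower bound}

From now on $\sigma=1$ and $\kappa$ is fixed in terms of $\lambda$ and $\alpha$, so constants may depend on it. We put $r=0$ if $\alpha>3$.

\begin{lem}\label{datalower}
There is $c_0=c_0(\lambda,\alpha)\in(0,1)$ such that, if $A$ is large, $E_k(0)\geq c_0A^2\rho^k$ for $n<k\leq L-r-2$.
\end{lem}

\begin{proof}
Since $E_k\geq E_{k+1}$, by Lemma~\ref{short}(ii) it is enough to prove $\Lambda_k\gtrsim A^2\rho^k$ when $k>n$ and $K:=k+r$ is even and less than $L$. For $\alpha>3$ this follows from the choice of $\Pi$.

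Let $\alpha\leq3$ and $\tau=t_k$, so that $\nu_K\tau=R$. By Lemma~\ref{dormant}, $\int_\tau^Tx_{K-1}\leq\frac18$. So \eqref{duhamel} gives
\begin{equation}\label{active}
x_K\geq\tfrac15\nu_Kf_K\quad\text{on }[\tau,T].
\end{equation}
It also shows that $x_l>0$ on $[0,T)$ for $m\leq l\leq K$. Define the normalized averages
\[
\xi_l=\frac1{\nu_l\tau}\int_0^\tau x_l.
\]
By Cauchy--Schwarz,
\[
\Lambda_k\geq2\tau\sum_{l\geq k}q^{3l}\xi_l^2=\frac{2\rho^k}{3A}\sum_{i\geq0}q^{3i}\xi_{k+i}^2.
\]
It therefore suffices to prove
\begin{equation}\label{goal}
\sum_{i\geq0}q^{3i}\xi_{k+i}^2\gtrsim A^3.
\end{equation}

For $k\leq l\leq K$, divide \eqref{xsystem} by $x_l$ and integrate:
\[
\int_0^\tau x_{l-1}=\nu_l\tau-\log\frac{x_l(0)}{x_l(\tau)}+\ep\int_0^\tau\frac{x_{l+1}^2}{x_l}.
\]
The last integral is at least $(\int_0^\tau x_{l+1})^2/\int_0^\tau x_l$. Hence
\begin{equation}\label{logineq}
\log\frac{x_l(0)}{x_l(\tau)}\leq\frac12\nu_l\tau\qquad\Longrightarrow\qquad\xi_{l-1}\geq\frac12+q^3\frac{\xi_{l+1}^2}{\xi_l}.
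\end{equation}
For $l=K$ the logarithm is at most $\log(5A)$, by \eqref{active} and Lemma~\ref{dataupper}. This is less than $R/2$ for large $r$, so $\xi_{K-1}\geq\frac12$. If $\alpha<3$ then $A\lesssim q^r$, and \eqref{goal} follows.

It remains to treat $\alpha=3$, where $q=1$ and $A=(r+1)/\kappa$. Here we need \eqref{logineq} for a positive proportion of the modes between $k$ and $K$. By Lemma~\ref{short}(i), for $k-1\leq l\leq K$ we have
\[
x_l\leq Q:=2A\nu_K\ep^{-(r+1)/2}\quad\text{on }[0,t_{k-1}].
\]
Note that $0\leq\log(Q/\nu_K)\lesssim r$, and that $\tau+1/Q\leq\tau(1+1/R)\leq t_{k-1}$ for large $r$. For $0\leq i\leq r$ let
\[
\beta_i=Q^{-1}\min\{x_{K-i}(t):\tau\leq t\leq\tau+2^{-i}/Q\}.
\]
By \eqref{active}, $\beta_0\geq\nu_K/(15Q)$. Applying \eqref{duhamel} on intervals of length $2^{-i-1}/Q$ gives $\beta_{i+1}\geq\ep2^{-i-3}\beta_i^2$. It follows that
\[
\log\frac{x_{K-i}(0)}{x_{K-i}(\tau)}\leq\log\frac1{\beta_i}\lesssim2^ir,\qquad\text{while}\qquad\nu_{K-i}\tau\geq\mu^{\frac r2-i}.
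\]
Define $\gamma\in(0,\frac14)$ by $(2\mu)^\gamma=\mu^{1/4}$. For large $r$, the hypothesis of \eqref{logineq} holds whenever $K-\gamma r\leq l\leq K$.

Put $P_l=\xi_l\xi_{l+1}^2$. Then $P_{K-2}\geq\frac18$, and in this range $P_{l-1}\geq P_l+\frac12\xi_l^2$. Since $\xi_l^2+\xi_{l+1}^2\geq P_l^{2/3}$, two steps give, for $K-\gamma r\leq l\leq K-3$,
\[
P_{l-1}\geq P_{l+1}+\tfrac12P_{l+1}^{2/3},\qquad\text{and hence}\qquad P_{l-1}^{1/3}\geq P_{l+1}^{1/3}+\tfrac1{10}.
\]
Thus $P_{K-i}\gtrsim i^3$ for $2\leq i\leq\gamma r$, and
\[
2\sum_{l\geq k}\xi_l^2\geq\sum_{2\leq i\leq\gamma r}P_{K-i}^{2/3}\gtrsim r^3.
\]
This proves \eqref{goal}.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Proposition~\ref{positiveprop}]
Continue $x^{L,1}$ past time $T$ as a Galerkin solution. By Lemma~\ref{dataupper} the data have uniformly small tails, so a subsequence of them converges in $L^2$ to some $a$. Lemma~\ref{compactness} gives a Leray--Hopf solution $x$ with data $a$ that obeys the strong energy inequality.

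The limit has the prescribed values at time $T$, and it inherits the bounds in Lemma~\ref{short}(i) and (iii). In particular (ii) holds, because $x_k(T)=b_k$ for $k<n$. We also have $h_k(0)\leq A\nu_k$ for all $k$, and $E_k(0)\geq c_0A^2\rho^k$ for $k>n$. The terminal values are non-negative for $k\geq m$ and positive for infinitely many $k$. By \eqref{duhamel} and downward induction, $x_k>0$ on $[0,T)$ for all $k\geq m$.

It remains to bound $a_k$ from below for $k>n$. Fix an integer $w$ with $\rho^w\leq c_0/2$. Then $E_k(0)-E_{k+w}(0)\geq\frac12c_0A^2\rho^k$, so some $j\in[k,k+w)$ has $a_j\geq(c_0/2w)^{1/2}A\nu_j$. Suppose in general that $j>n+1$ and $a_j\geq cA\nu_j$, where $0<c\leq1$. Apply \eqref{duhamel} to the positive mode $j-1$ on $[0,ct_{j+1}/10]$. By Lemma~\ref{short}(i) and (iii),
\[
a_{j-1}\geq\frac\ep2\cdot\frac{ct_{j+1}}{10}\Big(\frac c2A\nu_j\Big)^2\gtrsim c^3A\nu_{j-1}.
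\]
Fewer than $w$ such steps give $a_k\geq c_1A\nu_k$, with $c_1$ depending only on $\lambda$ and $\alpha$.
\end{proof}

\begin{remark}\label{anomalous}
If $\alpha>3$, Fatou's lemma shows that the solution satisfies
\[
\|u(t)\|_{L^2}^2+2\int_0^t\|u\|_{H^1}^2\leq\|u^0\|_{L^2}^2-\int_0^t\Pi\qquad(0<t\leq T).
\]
A Leray--Hopf solution that is smooth for positive times satisfies the energy equality, so this one is not smooth.
\end{remark}

\section{Propagating the change of sign}\label{barrier}

We now show that a sharp truncation destroys positivity at every scale, no matter how high the truncation is placed.

\begin{prop}\label{barrierprop}
Given $c_1\in(0,1)$, there are $A_0,\Theta\geq1$ and an integer $p\geq1$, depending only on $\lambda$, $\alpha$ and $c_1$, with the following property. Let $A\geq A_0$. Let $a$ be data with $h_k\leq A\nu_k$ for all $k$ and $a_k\geq c_1A\nu_k$ for all $k>n$. Then there is $K_0$ such that, whenever $K_0\leq K\leq L$, the Galerkin solution $y$ of order $L$ satisfies
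\begin{equation}\label{signchange}
y_B(\Theta t_K)\leq0\qquad\text{for some }B\in(K-p,K].
\end{equation}
Moreover, with an implicit constant that may depend on $c_1$,
\begin{equation}\label{smoothing}
|y_{K+1}(t)|\lesssim A\nu_Ke^{-\nu_{K-p}t}\qquad\text{for all }t\geq0.
\end{equation}
\end{prop}

\begin{proof}
Put $\theta=c_1/(10\mu)$. By Lemma~\ref{short}(iii),
\begin{equation}\label{frozen}
y_k\geq\tfrac12c_1A\nu_k\quad\text{on }[0,\theta t_k],\qquad n<k\leq L.
\end{equation}
Choose $\Theta\geq1$ with $36C_*\Theta^{-2}\leq c_1^2/16$. Then choose $p$ with $\Theta\mu^{-p}\leq\theta$, and put $A_0=\Theta\mu^p$. Finally take $K_0>n+p$ with $C_*\ep^{-n-1}\mu^{-2K_0}\leq c_1^2/16$.

We prove by downward induction on $K\geq K_0$ that $y_B(\Theta t_K)\leq0$ for some $B\in(n,K]$. This is trivial for $K>L$, since then $y_K\equiv0$. Let $K\leq L$. By the statement for $K+p$, there is $B\in(n,K+p]$ such that $y_B\leq0$ from the time $s_0=\Theta t_{K+p}$ onward. Since $s_0\leq\theta t_K$, \eqref{frozen} shows that
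\[
B>K,\qquad y_K(s_0)\geq\tfrac12c_1A\nu_K.
\]

Suppose the statement fails for $K$. Then the modes $n<k\leq K$ are positive on $I=[s_0,\Theta t_K]$. The length $\tau$ of $I$ satisfies $\tau\geq\frac12\Theta t_K$ and $\nu_B\tau\leq\Theta\mu^p/(3A)\leq1$. We apply Proposition~\ref{sign}(i) to $y_0,\dots,y_B$, with $m=n+1$, $m'=K$ and $\cE=A^2$. Because $y_B\leq0$ on $I$,
\[
\phi_j=-2\sum_{k=j}^B\nu_k\ep^ky_k^2-2\ep^{B+1}y_By_{B+1}^2\geq-\frac2\tau G_j,
\]
so we may take $\Lambda=0$. Dividing \eqref{signbound} for $j=K$ by $A^2\rho^K$ gives
\[
\frac{c_1^2}4\leq36C_*\Theta^{-2}+C_*\ep^{-n-1}\mu^{-2K}\leq\frac{c_1^2}8,
\]
a contradiction. This completes the induction. For $n<k\leq K-p$ we have $\Theta t_K\leq\theta t_k$, so \eqref{frozen} forces $B>K-p$. This proves \eqref{signchange}.

For \eqref{smoothing}, let $B$ be as in \eqref{signchange}. Up to time $\Theta t_K\leq t_{K-p}$, Lemma~\ref{short}(i) gives $h_{B+1}\lesssim h_{K-p}\lesssim A\nu_K$. After that time $y_B\leq0$, so by \eqref{gronwall} $h_{B+1}$ decays at rate $\nu_{B+1}\geq\nu_{K-p}$. Since $\nu_{K-p}\Theta t_K\leq1$ and $|y_{K+1}|\lesssim h_{B+1}$, the bound follows.
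\end{proof}

\section{Global regularity and uniqueness}\label{regularity}

Here $\alpha\geq1$ is arbitrary. We fix data obeying \eqref{smalltail}, which says that $\limsup_kh_k(0)/\nu_k<\frac12$, and we put $\cE=\|u^0\|_{L^2}^2$.

\begin{define}[Bootstrap hypothesis]
We say that $\mathcal H(T)$ holds if there is $k_0$ such that the Galerkin solutions of every order satisfy
\[
h_k(t)\leq\tfrac12\nu_ke^{-\nu_kt/2}\qquad\text{for all }k\geq k_0\text{ and }t\in[0,T].
\]
\end{define}

\begin{prop}\label{global}
$\mathcal H(T)$ holds for every $T>0$.
\end{prop}

\begin{proof}
We begin with a criterion. Suppose that for some $K$ we have $h_k(0)\leq\frac12\nu_k$ for all $k>K$, and $|x_K|\leq\frac12\nu_K$ on $[0,T]$ for every Galerkin solution. Then $\mathcal H(T)$ holds with $k_0=K+1$, by \eqref{gronwall} and induction on $k$.

Take $K$ so large that $h_k(0)<\frac12\nu_k$ for $k\geq K$. Since $|x_{K-1}|\leq\ep^{-K/2}\cE^{1/2}$, \eqref{gronwall} shows that the criterion is met for some $T>0$. It now suffices to prove that $\mathcal H(T)$ implies $\mathcal H((1+\eta)T)$, with $\eta>0$ depending only on $\lambda$ and $\alpha$.

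Assume $\mathcal H(T)$. Let $K$ be large in terms of $u^0$ and $T$, and let $x$ be a Galerkin solution of any order. Then
\[
h_{K+1}(T)\leq\nu_{K+1}e^{-\nu_KT/2}<\ep^K.
\]
Let $T'\leq(1+\eta)T$ be the largest time such that $h_{K+1}\leq\ep^K$ on $[T,T']$. Each mode changes sign at most once. So there is a set $S\subset[T,T']$ of at most $K+3$ points, containing $T$ and $T'$, such that none of $x_0,\dots,x_K$ takes both signs between two consecutive points of $S$.

For $t\in[T,T']\setminus S$, let $I$ be the interval centered at $t$ of length
\[
\tau=\min\big(2\operatorname{dist}(t,S),\nu_K^{-1}\big).
\]
We apply Proposition~\ref{sign}(ii) on $I$ with $m=0$ and $m'=K$. Here
\[
|\phi_j|\leq2\nu_KG_j+2\ep^{K+1}|x_K|x_{K+1}^2\leq\frac2\tau G_j+2\ep^K\cE^{\frac12},
\]
and $\tau\leq1$, so we may take $\Lambda=2\ep^K\cE^{1/2}$. The case $j=K$ of \eqref{signbound} gives $x_K(t)^2\leq C_*(\tau^{-2}+\cE+2\cE^{1/2})$. For large $K$ it follows that
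\[
|x_K(t)|\leq C_1\big(\nu_K+\operatorname{dist}(t,S)^{-1}\big),\qquad C_1=\sqrt{2C_*}.
\]
Within distance $\ep^{K/2}$ of $S$ we use instead the energy bound $|x_K|\leq\ep^{-K/2}\cE^{1/2}$. Each point of $S$ then contributes $O(K)$ to the integral of $|x_K|$, and we find
\[
\int_T^{T'}|x_K|\leq C_1\eta\nu_KT+C_2K^2.
\]
The constant $C_2$ may depend on $u^0$ and $T$, but not on $K$ or on the order of $x$.

Take $\eta=1/(4C_1)$. By \eqref{gronwall},
\[
h_{K+1}(T')\leq\nu_{K+1}\exp\big(-\tfrac14\nu_KT+C_2K^2\big)<\ep^K
\]
for large $K$. Hence $T'=(1+\eta)T$. Together with $\mathcal H(T)$, this gives $|x_{K+1}|\leq\frac12\nu_{K+1}$ on $[0,(1+\eta)T]$, and the criterion applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniqueness}]
Let $x$ be a Leray--Hopf solution obtained from the Galerkin solutions by Lemma~\ref{compactness}. By Proposition~\ref{global} it is smooth for positive times. Also, for each $T$ there is $C_T$ such that $|x_k|\leq\frac12\nu_k+C_T$ on $[0,T]$ for all $k$. For large $n$ the flux $\ep^{n+1}|x_n|x_{n+1}^2$ is therefore at most $\nu_{n+1}\ep^{n+1}x_{n+1}^2$, whose time integral tends to zero. This gives the energy equality.

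Let $y$ be any Leray--Hopf solution with the same data, and put $w=y-x$. From \eqref{xsystem},
\begin{equation}\label{relative}
\frac12\frac d{dt}\sum_{k\leq n}\ep^kw_k^2=\sum_{k\leq n}\ep^k\big((x_{k-1}-\nu_k)w_k^2-x_kw_{k-1}w_k\big)-\ep^{n+1}w_nw_{n+1}(2x_{n+1}+w_{n+1}).
\end{equation}
The last term equals $-\ep^{n+1}y_ny_{n+1}^2$ plus cubic terms that each contain a factor $x_n$ or $x_{n+1}$. For large $n$, the latter are bounded by
\[
C\nu_n\ep^n(x_n^2+x_{n+1}^2+y_n^2+y_{n+1}^2),
\]
whose integral over $[0,T]$ tends to zero. For the former, we have
\[
-\int_0^t\ep^{n+1}y_ny_{n+1}^2=\frac12\sum_{k\leq n}\ep^k\big(y_k(t)^2-y_k(0)^2\big)+\int_0^t\sum_{k\leq n}\nu_k\ep^ky_k^2.
\]
This has a non-positive limit as $n\to\infty$, by \eqref{energyinequality}.

Put $W_k=\ep^{k/2}w_k$. Since $\alpha\geq1$, we have $\nu_k\ep^{1/2}\leq(\nu_{k-1}\nu_k)^{1/2}$. Hence each of the sums
\[
\sum_{k\leq n}\ep^k|x_{k-1}|w_k^2,\qquad\sum_{k\leq n}\ep^k|x_kw_{k-1}w_k|
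\]
is at most $\sum_{k\leq n}(\frac12\nu_k+C_T)W_k^2$. Integrating \eqref{relative} and letting $n\to\infty$, we obtain
\[
\sum_kW_k(t)^2\leq4C_T\int_0^t\sum_kW_k^2\qquad(t\leq T).
\]
Gr\"onwall's inequality gives $w=0$.
\end{proof}

\section{The continuum of solutions}\label{conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $c_1$ be the constant of Proposition~\ref{positiveprop}, and let $A_0$, $\Theta$, $p$ be the corresponding constants of Proposition~\ref{barrierprop}. For each finitely supported $b$, fix an $A\geq A_0$ provided by Proposition~\ref{positiveprop}. Let $\mathcal D$ consist of the data $a$ obtained in this way, as $b$ and $n$ vary.

These data satisfy $|a_k|\leq A\nu_k$, so they belong to $X^{\alpha-2}$. When $b=0$ and $m=0$ they are strictly positive. For fixed $b$ and $k$ we have $a_k\to b_k$ as $n\to\infty$. By dominated convergence, $a\to b$ in $H^s$ for $s<\alpha-2$. This proves density.

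Now fix $a\in\mathcal D$, with its solution $x$ from Proposition~\ref{positiveprop}. Let $y^L$ be the Galerkin solutions with data $a$. Any limit of the $y^L$ obeys \eqref{smoothing}, which gives (ii).

For (i), choose $K\geq K_0$ so large that $t_*:=\Theta t_K<t_n$. By \eqref{signchange}, there is $B>n$ such that
\[
y_B^L(t_*)\leq0<x_B(t_*)\qquad\text{for infinitely many }L>B.
\]
For such $L$ and for $\sigma\in[0,t_*]$, define $v^{L,\sigma}$ to be $x$ on $[0,\sigma)$. On $[\sigma,\infty)$, let it be the Galerkin solution of order $L$ with data $x(\sigma)$ at time $\sigma$. Its modes $k<L$ solve \eqref{xsystem} on $[0,\infty)$. It obeys the strong energy inequality, because $x$ does and truncation can only lower the energy.

The function $\sigma\mapsto v_B^{L,\sigma}(t_*)$ is continuous. It equals $y_B^L(t_*)$ at $\sigma=0$ and $x_B(t_*)$ at $\sigma=t_*$. So for any $\zeta\in(0,x_B(t_*))$ there are $\sigma_L$ with $v_B^{L,\sigma_L}(t_*)=\zeta$. By Lemma~\ref{compactness}, a subsequence of $v^{L,\sigma_L}$ converges to a Leray--Hopf solution $v^\zeta$ with data $a$. It obeys the strong energy inequality and has $v_B^\zeta(t_*)=\zeta$. Different values of $\zeta$ give different solutions, which proves (i).

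For (iii), let $\alpha\leq3$ and let $u$ be any Leray--Hopf solution obeying the strong energy inequality. For almost every $t'>0$, the function $u(t'+\cdot)$ is a Leray--Hopf solution with data in $H^1\subset H^{\alpha-2}$. Such data obey \eqref{smalltail}. By Theorem~\ref{uniqueness}, $u$ is smooth after time $t'$ and satisfies the energy equality starting from $t'$. Finally, $\|u(t')\|_{L^2}\to\|u^0\|_{L^2}$ as $t'\to0$, by \eqref{energyinequality} and Fatou's lemma. So the equality holds starting from time $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dichotomy}]
If $s\geq\alpha-2$, the limit superior in \eqref{smalltail} vanishes for every $u^0\in H^s$, and Theorem~\ref{uniqueness} applies.

If $0\leq s<\alpha-2$, density follows from Theorem~\ref{main}. For $k\geq0$ and $n\geq1$, let $F_{k,n}\subset H^s$ be the set of data with two Leray--Hopf solutions $u,v$ such that $\max_{[0,n]}|u_k-v_k|\geq1/n$. This set is closed by Lemma~\ref{compactness}. By Theorem~\ref{uniqueness} it contains no finitely supported sequence, so it is nowhere dense. The union of the sets $F_{k,n}$ is the set of data for which uniqueness fails.
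\end{proof}

\end{document}
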